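\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=460pt,top=3.4cm,bottom=3.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\son}{\mathrm{son}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ran}{ran}
\newtheorem{theorem}{Theorem}[section]
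\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Stability and freezing of localized waves]{Stability and Freezing of Localized Waves\\ in Multidimensional Second Order Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the spectrum decides the stability of localized traveling and rotating waves of semilinear damped wave systems on $\R^d$, $d\ge2$. We prove that spectral stability is equivalent to nonlinear exponential stability with asymptotic phase for all waves of isotropic systems, for all subsonic waves of anisotropic systems, and for traveling waves of any speed if the characteristics have constant multiplicity. No derivatives are lost. In all these cases the freezing method converges exponentially to the profile and the velocities of a stable wave. We also prove that the equivalence is false in general. In dimensions two and three we construct a symmetric system with polynomial nonlinearity and a sonic traveling pulse that has a spectral gap, although arbitrarily small smooth perturbations with compact support grow exponentially.
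\end{abstract}
\maketitle

\section{Introduction}

This paper deals with semilinear wave systems in $d\ge2$ space dimensions,
\begin{equation}\label{eq:pde}
Mu_{tt}=\sum_{k,l=1}^dA_{kl}\partial_k\partial_lu+f(u,\nabla u,u_t),\qquad x\in\R^d,\ t\ge0,\ u(x,t)\in\R^m .
\end{equation}
The matrices $M$ and $A_{kl}$ are constant. Damping enters through $f$, on which we impose no sign or size condition. We call the system \emph{isotropic} if its second order spatial part is $A\Delta u$. The solutions of interest are localized relative equilibria
\begin{equation}\label{eq:wave}
u_\star(x,t)=e^{tK}v_\star\bigl(e^{-tS}(x-tc)\bigr),\qquad S^\top=-S,\quad K^\top=-K,\quad Sc=0 .
\end{equation}
They include traveling pulses ($S=0$), rotating waves ($c=0$) and screw motions. The matrix $K$ accounts for a rotation of the values of $u$.

For traveling waves in one space dimension, Beyn, Otten and Rottmann-Matthes \cite{BOR1} proved that spectral stability implies nonlinear stability if the speed is noncharacteristic. They also proved convergence of the freezing method of \cite{BT,RKML}, which computes profile and velocity from a Cauchy problem. Their proof uses the one-dimensional hyperbolic theory of \cite{RM}; see \cite{FR} for a related result on shocks. In \cite{BOR2} they formulated the freezing method for rotating waves of isotropic systems, calculated parts of the spectrum formally and observed convergence numerically. Nonlinear stability of these waves and convergence of the method were left open. For parabolic systems, stability of rotating waves with asymptotic phase was proved for $d=2$ in \cite{BL}; see also the survey \cite{BO}.

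The main difficulty is linear. Once the linearized \emph{semigroup} decays modulo symmetry, nonlinear stability is accessible by general methods \cite{SSW,vW}. What one can compute, however, is the spectrum of the \emph{generator}. For hyperbolic equations in more than one dimension this spectrum need not control the semigroup. Renardy \cite{Re} gave a counterexample on the two-dimensional torus. On compact manifolds the decay rate depends on the damping along rays as well as on the spectrum \cite{Le,KT,Kl}. In \eqref{eq:pde} the dependence of $f$ on $\nabla u$ and $u_t$ produces noncompact perturbations of just this kind. In addition, a rotating frame moves faster than sound far from its axis, and a wave moving at the speed of sound traps rays.

We have three results.
\begin{enumerate}
\item If the wave is subsonic, if the system is isotropic, or if $S=0$ and the characteristics have constant multiplicity, then the essential spectrum of the linearization determines its essential growth bound (Theorem~\ref{thm:lin}). Spectral stability is then \emph{equivalent} to nonlinear exponential stability with asymptotic phase (Theorem~\ref{thm:stab}).
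\item For such stable waves the freezing method converges exponentially (Theorem~\ref{thm:freeze}). The first two results cover all localized waves of the systems in \cite{BOR2}, in every dimension.
\item If a sonic wave meets a characteristic of variable multiplicity, the equivalence can fail, already for $d=2$. A fixed spectral gap is compatible with any prescribed exponential growth rate of smooth compactly supported perturbations (Theorem~\ref{thm:counter}).
\end{enumerate}
We know of no earlier example of the last kind for a translation invariant semilinear hyperbolic system on $\R^d$. Quasilinear systems and nonlocalized waves, such as planar fronts and spirals, are not treated.

The proofs build on several classical ideas. For subsonic waves we use the generator of dilations as a conjugate operator, in the spirit of Mourre \cite{Mo}. For constant multiplicities we use the parametrix of Lax \cite{La} and estimate the essential growth by an amplitude cocycle, as in \cite{KT,Sh,Kl}. The key point here is that trapped rays have temporal frequency zero in the moving frame, so that their growth is visible in the spectrum. The counterexample hides this growth by means of two tangent characteristics and a nilpotent coupling. It then removes the eigenvalues by a complex coefficient that shifts frequencies mainly in one direction, a device related to those of \cite{Re,Ch}.

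Section~\ref{sec:freeze} sets up the freezing method, Section~\ref{sec:spec} describes the spectrum, and Section~\ref{sec:stab} states the stability theorems. The theorems are proved in Appendix~\ref{app}.

\section{Freezing localized waves in damped wave systems}\label{sec:freeze}

\subsection{Symmetry and the partial differential algebraic equation}
We assume that $M$ is invertible and normalize $M=I$. Put $D=-i\nabla$, $\jb{x}=(1+|x|^2)^{1/2}$ and $A(\xi)=\sum A_{kl}\xi_k\xi_l$. Let $\cS$ be the Schwartz space. The two assumptions of this subsection hold throughout.

\begin{assumption}\label{ass:hyp}
The function $f$ is $C^\infty$ with $f(0)=0$. For $|\xi|=1$ the matrix $A(\xi)$ has positive eigenvalues and is diagonalized by matrices which, together with their inverses, are bounded uniformly in $\xi$.
\end{assumption}

The condition on $A(\xi)$ holds if $A(\xi)$ is symmetric positive definite. Fix an integer $s>d/2$ and let $X=H^{s+1}(\R^d,\R^m)\times H^s(\R^d,\R^m)$, with norms defined by powers of $\jb{D}$. For $U=(u,u_t)$, equation \eqref{eq:pde} reads
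\begin{equation}\label{eq:first}
U_t=\bA U+F(U),\qquad \bA=\begin{pmatrix}0&I\\-A(D)&0\end{pmatrix},\qquad F(U)=\begin{pmatrix}0\\ f(U_1,\nabla U_1,U_2)\end{pmatrix}.
\end{equation}
The operator $\bA$ generates a $C_0$-group, and $F:X\to X$ is smooth with derivatives bounded on bounded sets. Hence the mild solutions form a local flow $\Psi_t$ that is smooth in the initial data.

An element $g=(R,x_0,O)$ of the matrix group $\mathrm{SE}(d)\times\mathrm{SO}(m)$ and an element $\mu=(S,c,K)$ of its Lie algebra act by
\[
[a(g)u](x)=O\,u(R^{-1}(x-x_0)),\qquad \fa(\mu)u=Ku-(Sx+c)\cdot\nabla u .
\]
On $X$ they act componentwise. The action $a$ is isometric and strongly continuous, and $g\mapsto a(g)V$ is smooth for $V\in\cS$. Let $G$ be a closed subgroup, with Lie algebra $\mathfrak g$, such that $a(g)$ commutes with $\bA$ and $F$ for all $g\in G$.

\begin{assumption}\label{ass:wave}
There are $0\ne v_\star\in\cS$ and $\mu_\star=(S,c,K)\in\mathfrak g$ such that $u_\star(t)=a(e^{t\mu_\star})v_\star$ solves \eqref{eq:pde}.
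\end{assumption}

From now on $S,c,K$ are the components of $\mu_\star$. Since $\R^d=\ker S\oplus\ran S$, a shift of the origin achieves $Sc=0$, which gives \eqref{eq:wave}. We put
\[
V_\star=(v_\star,\fa(\mu_\star)v_\star),\qquad U_\star(t)=a(e^{t\mu_\star})V_\star .
\]
The wave may have continuous symmetries. We therefore split $\mathfrak g=\mathfrak h\oplus\fm$, where $\mathfrak h=\{\nu:\fa(\nu)V_\star=0\}$, and denote by $\bar\mu_\star$ the component of $\mu_\star$ in $\fm$.

The freezing ansatz is $u(t)=a(g(t))v(t)$ with $g_t=g\mu$ and $\mu(t)\in\fm$. Given a template $\hat v$, we add the fixed phase condition and obtain the partial differential algebraic equation (cf.\ \cite{BOR1,BOR2})
\begin{subequations}\label{eq:pdae}
\begin{align}
&(\partial_t+\fa(\mu))^2v+A(D)v=f\bigl(v,\nabla v,(\partial_t+\fa(\mu))v\bigr),\qquad g_t=g\mu,\\
&\langle v-\hat v,\fa(\nu)\hat v\rangle_{L^2}=0\quad\text{for all }\nu\in\fm,\label{eq:phase}\\
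&(v,v_t+\fa(\mu)v)|_{t=0}=U_0,\qquad g(0)=1 .
\end{align}
\end{subequations}
By a solution we mean a triple $(v,\mu,g)$ with $\mu\in C^1$ and $g\in C^2$, for which $V=(v,v_t+\fa(\mu)v)$ is continuous with values in $X$ and
\begin{equation}\label{eq:frozen}
V_t=\bA V+F(V)-\fa(\mu)V\quad\text{in }\cS',
\end{equation}
and which satisfies the remaining equations pointwise. Given $g_t=g\mu$, equation \eqref{eq:frozen} holds exactly when $U=a(g)V$ is a mild solution of \eqref{eq:first}.

\subsection{A traveling pulse}
\begin{example}\label{ex:pulse}
Let $d\in\{2,3\}$ and let $Q\in\cS$ be the positive radial solution of $\Delta Q-Q+Q^3=0$. It is strictly decreasing in $|x|$, satisfies $Q(0)>1$, and the kernel of $-\Delta+1-3Q^2$ is spanned by $\partial_1Q,\dots,\partial_dQ$; see \cite{Kw,CGNT}. For $y=(q,p):\R^d\to\R\times\R^d$ consider the least squares functional
\[
\mathcal E(y)=\frac12\int|\nabla q-p|^2+\sum_{k<l}(\partial_kp_l-\partial_lp_k)^2+(\dive p-q+q^3)^2\,dx .
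\]
Its $L^2$-gradient is $\mathcal E'(y)=(1-\Delta)y+(3q^2\dive p-4q^3+3q^5,\,-3q^2\nabla q)$. The function $y_\star=(Q,\nabla Q)$ is a minimizer, because $\mathcal E(y_\star)=0$. Hence $y_\star(x-te_d)$ is a traveling pulse of
\begin{equation}\label{eq:pulse}
y_{tt}-\partial_d^2y+y_t+\partial_dy+\mathcal E'(y)=0 .
\end{equation}
This is a system \eqref{eq:pde} with polynomial $f$ and $A(\xi)=(|\xi|^2+\xi_d^2)I$. We take for $G$ the group of translations.
\end{example}

\section{Spectra of localized waves}\label{sec:spec}

The linearized flow in the moving frame is the $C_0$-group
\begin{equation}\label{eq:L}
e^{t\cL}=a(e^{-t\mu_\star})D\Psi_t(V_\star),\qquad \cL=\bA-\fa(\mu_\star)+DF(V_\star).
\end{equation}
The space $\cS$ is a core for $\cL$, since it is invariant under $a(e^{-t\mu_\star})e^{t\bA}$ and $DF(V_\star)$ is bounded. For spectral questions we complexify $X$. The equation $\cL W=\lambda W$ is the first order form of the quadratic eigenvalue problem in \cite{BOR1,BOR2}.

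\begin{definition}
The point spectrum consists of the isolated eigenvalues of finite algebraic multiplicity. The rest of the spectrum is the essential spectrum $\sigma_\ess(\cL)$. The growth bound and the essential growth bound are
\[
\omega_0(\cL)=\lim_{t\to\infty}t^{-1}\log\|e^{t\cL}\|,\qquad \omega_\ess(\cL)=\lim_{t\to\infty}t^{-1}\log\|e^{t\cL}\|_\ess ,
\]
where $\|\cdot\|_\ess$ is the distance to the compact operators.
\end{definition}

\subsection{Eigenvalues caused by symmetry}
Let $\cT=\{\fa(\nu)V_\star:\nu\in\mathfrak g\}$ be the tangent space of the group orbit. Differentiating $\Psi_t(a(g)V_\star)=a(ge^{t\mu_\star})V_\star$ at $g=1$ gives
\[
e^{t\cL}\fa(\nu)V_\star=\fa\bigl(\Ad(e^{-t\mu_\star})\nu\bigr)V_\star,\qquad \Ad(g)\nu=g\nu g^{-1}.
\]
The entries of $e^{t\mu_\star}$ grow at most linearly, so
\begin{equation}\label{eq:Ad}
|\Ad(e^{t\mu_\star})|\le C(1+|t|)^2,\qquad t\in\R .
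\end{equation}
Thus $\cT$ is invariant, and the eigenvalues of $\cL$ on $\cT$ are purely imaginary. Jordan blocks may occur.

\begin{definition}\label{def:stab}
The wave is \emph{spectrally stable with gap $\delta>0$} if every $\lambda\in\sigma(\cL)$ with $\Re\lambda>-\delta$ lies in the point spectrum and has its generalized eigenspace in $\cT+i\cT$.
\end{definition}

\subsection{Essential spectrum, dispersion relation and sonic rays}
Let $D_1f,D_2f,D_3f$ be the derivatives with respect to $u,\nabla u,u_t$, and write $D_2f\,\xi=\sum_l\xi_l\,\partial f/\partial(\partial_lu)$. The dispersion relation of the far field is
\begin{equation}\label{eq:disp}
\det\bigl(\lambda^2+A(\xi)-D_1f(0)-iD_2f(0)\xi-\lambda D_3f(0)\bigr)=0,\qquad\xi\in\R^d .
\end{equation}
Let $\beta_\infty$ be the supremum of $\Re\lambda$ over all its solutions.

High frequencies are governed by the matrices
\[
iH(\xi)=\begin{pmatrix}0&|\xi|I\\-A(\xi)/|\xi|&0\end{pmatrix},\qquad
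b(x,\xi)=\begin{pmatrix}0&0\\ iD_2f(\star)\xi/|\xi|&D_3f(\star)\end{pmatrix},
\]
where $(\star)=(v_\star,\nabla v_\star,\fa(\mu_\star)v_\star)(x)$. The matrix $H(\xi)$ is uniformly diagonalizable, and its eigenvalues are the positive and negative square roots of those of $A(\xi)$. We speak of \emph{constant multiplicities} if the number of distinct eigenvalues does not depend on $\xi\neq0$. In that case the eigenvalues $\tau_j(\xi)$ and eigenprojections $\Pi_j(\xi)$ of $H(\xi)$ are smooth and homogeneous of degrees $1$ and $0$. We then call $(j,\xi)$ \emph{sonic} if $|\xi|=1$ and $\nabla\tau_j(\xi)+c=0$, so that the group velocity equals the velocity of the wave. By Euler's identity,
\begin{equation}\label{eq:euler}
\tau_j(\xi)+c\cdot\xi=0\qquad\text{if $(j,\xi)$ is sonic.}
\end{equation}

\begin{assumption}\label{ass:char}
At least one of the following conditions holds.
\begin{enumerate}
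\item[(a)] The matrix $A(\xi)-(c\cdot\xi)^2I$ is nonsingular for all $\xi\ne0$.
\item[(b)] The multiplicities are constant, and $S\xi=0$ for every sonic pair $(j,\xi)$.
\end{enumerate}
\end{assumption}

Condition (a) says that the wave is subsonic. It is the analogue of the noncharacteristic condition in \cite{BOR1} and holds for every rotating wave. Condition (b) holds for every traveling wave if the multiplicities are constant. It also holds for \emph{every} wave of an isotropic system, because a sonic $\xi$ is then parallel to $c\neq0$, and $Sc=0$.

In case (b) we attach to each sonic pair the operator
\begin{equation}\label{eq:M}
\cM_{j,\xi}=Sx\cdot\nabla-K+\Pi_j(\xi)b(x,\xi)\qquad\text{on }L^2(\R^d,\ran\Pi_j(\xi)).
\end{equation}
Here $K$ acts on both halves of $\C^{2m}$; it commutes with $\Pi_j(\xi)$ by \eqref{eq:equiv} below. Let $\beta_\son$ be the supremum of the real parts of the spectra of these operators. If there is no sonic pair, and in case (a), put $\beta_\son=-\infty$. For $S=0$ the operators \eqref{eq:M} are multiplications by matrices.

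\begin{theorem}[The spectrum determines the growth]\label{thm:lin}
Under Assumption~\ref{ass:char},
\[
\omega_\ess(\cL)=\sup\Re\sigma_\ess(\cL)=\max(\beta_\infty,\beta_\son).
\]
\end{theorem}

In particular, to the right of any larger number there are only finitely many spectral points. If $\max(\beta_\infty,\beta_\son)<0$, it therefore suffices to examine the eigenvalues with $\Re\lambda\ge0$; a gap then follows.

\begin{example}\label{ex:spec}
The pulse of Example~\ref{ex:pulse} is spectrally stable. Condition (a) holds. The Hessian $\mathcal E''(y_\star)$ is nonnegative, and its kernel is given by $p=\nabla q$ and $(-\Delta+1-3Q^2)q=0$. So the kernel is spanned by the $\partial_ly_\star$. The eigenvalue problem is
\[
(\lambda^2+\lambda(1-2\partial_d)+\mathcal E''(y_\star))w=0 .
\]
Pairing with $w$ gives $\lambda^2+\lambda(1+i\alpha)+h=0$ with $\alpha\in\R$ and $h\ge0$. If $\lambda\ne0$, we divide by $\lambda$ and take real parts:
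\[
\Re\lambda=-(1+h/|\lambda|^2)^{-1}<0 .
\]
A Jordan chain at $0$ would give $\mathcal E''(y_\star)w_1=(2\partial_d-1)w_0$ with $w_0$ in the kernel, and pairing with $w_0$ yields $w_0=0$. After the shift $\lambda\to\lambda-i\xi_d$, relation \eqref{eq:disp} is the same scalar equation with $\alpha=-2\xi_d$ and $h=1+|\xi|^2$. Then $h\le|\lambda|^2+2\sqrt h|\lambda|$, so $h\le9|\lambda|^2$ and $\beta_\infty\le-1/10$. Theorem~\ref{thm:lin} provides a gap $\delta_0>0$.
\end{example}

\section{Stability of localized waves and of the freezing method}\label{sec:stab}

\subsection{Stability with asymptotic phase}
\begin{theorem}[Spectral and nonlinear stability are equivalent]\label{thm:stab}
Let Assumption~\ref{ass:char} hold and let $\delta>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The wave is spectrally stable with gap $\delta$.
\item[(ii)] For each $0<\eta<\delta$ there is $C$ with $\dist_X(e^{t\cL}W,\cT)\le Ce^{-\eta t}\|W\|_X$ for all $W\in X$ and $t\ge0$.
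\item[(iii)] For each $0<\eta<\delta$ there are $\rho,C>0$ with the following property. If $\|U_0-V_\star\|_X\le\rho$, the solution $U$ of \eqref{eq:first} with $U(0)=U_0$ exists for all $t\geq0$, and there is $g_\infty\in G$ with
\[
|g_\infty-1|\le C\|U_0-V_\star\|_X,\qquad\|U(t)-a(g_\infty)U_\star(t)\|_X\le Ce^{-\eta t}\|U_0-V_\star\|_X\quad(t\ge0).
\]
\end{enumerate}
\end{theorem}

Data and solution are measured in the same norm, which contains no spatial weights or angular derivatives.

\subsection{Convergence of the freezing method}
\begin{assumption}\label{ass:temp}
The template $\hat v$ lies in $\cS$, the profile $v=v_\star$ satisfies \eqref{eq:phase}, and the bilinear form $\langle\fa(\nu')v_\star,\fa(\nu)\hat v\rangle_{L^2}$ is nondegenerate on $\fm\times\fm$.
\end{assumption}

For instance, $\hat v=v_\star$ is admissible if $\fa(\nu)v_\star\ne0$ for $0\ne\nu\in\fm$.

\begin{theorem}[Convergence of the freezing method]\label{thm:freeze}
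Let Assumptions~\ref{ass:char} and~\ref{ass:temp} hold, let the wave be spectrally stable with gap $\delta$, and let $0<\eta<\delta$. There are $\rho,C>0$ with the following property. If $\|U_0-V_\star\|_X\le\rho$ and the first component of $U_0$ satisfies \eqref{eq:phase}, then \eqref{eq:pdae} has a unique solution on $[0,\infty)$, and
\[
\|V(t)-V_\star\|_X+|\mu(t)-\bar\mu_\star|+|\mu_t(t)|\le Ce^{-\eta t}\|U_0-V_\star\|_X\qquad(t\ge0).
\]
\end{theorem}

\subsection{A spectrally stable wave that is unstable}
Let $d\in\{2,3\}$. We supplement \eqref{eq:pulse} by an equation for $w(x,t)\in\C^3\cong\R^6$,
\begin{equation}\label{eq:w}
(\partial_t+1)^2w+w+A_1(D)w=2\Gamma\Bigl(\frac{q-i\kappa p_1}{Q(0)}\Bigr)^kN(w_t+w),
\end{equation}
where $\Gamma,\kappa>0$, $k\in\mathbb N$ and
\[
A_1(\xi)=\begin{pmatrix}|\xi|^2&0&0\\0&|\xi|^2&\xi_1^2\\0&\xi_1^2&4|\xi|^2\end{pmatrix},\qquad N=n_+n_-^\top,\qquad n_\pm=(1,\pm1,0)^\top .
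\]
Together, \eqref{eq:pulse} and \eqref{eq:w} form a system \eqref{eq:pde} for $u=(y,w)$ with $m=d+7$. Its nonlinearity is a polynomial, and its symbol $A(\xi)$ is symmetric positive definite. It has the traveling pulse $u_\star=(y_\star(x-te_d),0)$.

\begin{theorem}[Failure of the spectral criterion]\label{thm:counter}
There is $\delta>0$ such that for every $\gamma>0$ the parameters $\Gamma,\kappa,k$ can be chosen with the following properties.
\begin{enumerate}
\item[(i)] The pulse $u_\star$ is spectrally stable with gap $\delta$. The only spectral point with $\Re\lambda>-\delta$ is the translation eigenvalue $0$, of algebraic multiplicity $d$.
\item[(ii)] There is $W_0\in C_c^\infty$ such that for every $\varepsilon\ne0$ the solution with initial data $V_\star+\varepsilon W_0$ exists for all $t\geq0$ and satisfies
\[
\limsup_{t\to\infty}e^{-\gamma t}\|u(t)\|_{L^2}=\infty .
\]
\end{enumerate}
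\end{theorem}

The example lies on the boundary of condition (a). Indeed, $A(\xi)-(c\cdot\xi)^2I$ is positive definite unless $\xi$ is parallel to $c$, and in that direction two eigenvalues of $A_1(\xi)$ touch.

\appendix
\section{Proofs of the theorems}\label{app}

\subsection{Semigroups and the first order form}
We use two facts about the generator $\cG$ of a $C_0$-semigroup on a Hilbert space; see \cite[IV.2.11, V.3.1, V.1.11]{EN}.
\begin{enumerate}
\item[(F1)] If $\beta>\omega_\ess(\cG)$, the spectrum in $\Re\lambda\ge\beta$ consists of finitely many points of the point spectrum. If $P$ is their Riesz projection, then $\|e^{t\cG}(1-P)\|\le Ce^{\beta t}$.
\item[(F2)] (Gearhart--Pr\"uss) If the resolvent exists and is uniformly bounded in $\Re\lambda>\beta$, then $\omega_0(\cG)<\beta$.
\end{enumerate}
By (F1), $\sup\Re\sigma_\ess(\cL)\le\omega_\ess(\cL)$. For Theorem~\ref{thm:lin} it remains to prove
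\begin{equation}\label{eq:goal}
\omega_\ess(\cL)\le\max(\beta_\infty,\beta_\son)\le\sup\Re\sigma_\ess(\cL).
\end{equation}

Until the end of Section~\ref{sec:caseb} we identify the complexification of $X$ with $L^2(\R^d,\C^{2m})$ by the unitary map $\diag(\jb{D}^{s+1},\jb{D}^s)$, which commutes with the group action. Then
\[
\cL=\cL_\infty+\cB,\qquad\cL_\infty=L_\infty(D)-\fa(\mu_\star),
\]
\[
L_\infty(\xi)=\begin{pmatrix}0&\jb{\xi}I\\ \jb{\xi}^{-1}\bigl(-A(\xi)+D_1f(0)+iD_2f(0)\xi\bigr)&D_3f(0)\end{pmatrix}.
\]
We use the standard calculus for the symbol classes $S^k_{1,0}$, uniform in $x$ \cite[Section 18.1]{Ho}. The operator $\cB$ represents $DF(V_\star)-DF(0)$. It has order zero, its symbol decreases rapidly in $x$, and its principal symbol is $b(x,\xi)-b(\infty,\xi)$. In particular
\begin{equation}\label{eq:Bloc}
\|\cB W\|\le C\|\jb{x}^{-1}W\| .
\end{equation}
For $|\xi|\ge1$ we have $L_\infty(\xi)=iH(\xi)+b(\infty,\xi)$ up to a symbol of order $-1$. By equivariance, $a(e^{t\mu_\star})$ commutes with $L_\infty(D)$ and with $H(D)$. The latter means
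\begin{equation}\label{eq:equiv}
H(e^{tS}\xi)=e^{tK}H(\xi)e^{-tK}.
\end{equation}
For constant multiplicities, differentiating $H\Pi_j=\tau_j\Pi_j$ gives
\begin{equation}\label{eq:group}
\Pi_j(\partial_{\xi_l}H)\Pi_j=(\partial_{\xi_l}\tau_j)\Pi_j .
\end{equation}

\begin{lemma}\label{lem:far}
We have $\omega_0(\cL_\infty)=\beta_\infty$.
\end{lemma}
\begin{proof}
We have $\|e^{t\cL_\infty}\|=\sup_\xi|e^{tL_\infty(\xi)}|$, and the eigenvalues of $L_\infty(\xi)$ are the roots of \eqref{eq:disp}. This gives $\omega_0\ge\beta_\infty$. After a uniformly bounded similarity that diagonalizes $H(\xi)$, the Hermitian part of $L_\infty(\xi)$ is bounded in $\xi$. In a Schur triangular form the strictly upper triangular part is therefore bounded. The Dyson series with respect to this part terminates, and we obtain $|e^{tL_\infty(\xi)}|\le C(1+t)^{2m-1}e^{\beta_\infty t}$.
\end{proof}

\subsection{Construction of essential spectrum}
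The next two lemmas and Lemma~\ref{lem:far} give the second inequality in \eqref{eq:goal}. They also show that $\omega_0(\cM_{j,\xi})\le\beta_\son$.

\begin{lemma}\label{lem:per}
Let $\cG$ be $\cL_\infty$ or one of the operators $\cM_{j,\xi}$. Then $\omega_0(\cG)$ is the supremum of the real parts of the approximate eigenvalues of $\cG$.
\end{lemma}
\begin{proof}
Let $S=0$. Then $\cM_{j,\xi}$ is bounded and the claim is clear. The operator $\cL_\infty$ has the symbol $L_\infty(\xi)+ic\cdot\xi-K$. Since $K$ is skew and commutes with $L_\infty(\xi)$, the eigenvalues of this symbol have the same real parts as those of $L_\infty(\xi)$. They are approximate eigenvalues of $\cL_\infty$, and Lemma~\ref{lem:far} applies.

For $S\ne0$ we use a conjugation familiar from evolution semigroups \cite{CL}. Choose a complex linear form $\ell\neq0$ with $\ell(Sx)=i\omega\ell(x)$ and $0\neq\omega\in\R$, and put $\zeta=\ell/|\ell|$. The unitary operator $\zeta(x)$ for $\cM_{j,\xi}$, or $\zeta(D)$ for $\cL_\infty$, conjugates $\cG$ to $\cG\pm i\omega$. So the norm of the resolvent is periodic in $\Im\lambda$. If the line $\Re\lambda=\omega_0(\cG)$ contained no spectrum, the resolvent would be uniformly bounded to its right, contrary to (F2). A spectral point on this line is a boundary point of the spectrum, hence an approximate eigenvalue.
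\end{proof}

\begin{lemma}
Every approximate eigenvalue $\lambda$ of $\cL_\infty$ or of $\cM_{j,\xi}$ belongs to $\sigma_\ess(\cL)$.
\end{lemma}
\begin{proof}
If $\lambda\notin\sigma_\ess(\cL)$, then $\|W\|\le C\|(\cL-\lambda)W\|+C\|PW\|$ with $P$ of finite rank. It thus suffices to find, for every $\varepsilon>0$, a sequence $W_n\rightharpoonup0$ with $\|W_n\|\to1$ and $\limsup\|(\cL-\lambda)W_n\|\le\varepsilon$.

For $\cL_\infty$, take a unit vector $W\in\cS$ with $\|(\cL_\infty-\lambda)W\|\le\varepsilon$ and put $W_n=e^{in\Delta}W$. The Schr\"odinger group commutes with $\cL_\infty$, and $\|W_n\|_{L^\infty}\to0$. Hence $W_n\rightharpoonup0$, and $\cB W_n\to0$ by \eqref{eq:Bloc}.

For $\cM_{j,\xi}$, take a unit vector $\varphi$ in the core $C_c^\infty$ with $\|(\cM_{j,\xi}-\lambda)\varphi\|\le\varepsilon$. Put $W_n=e^{in\xi\cdot x}(\varphi+\varphi_1/n)$ with $\varphi_1\in C_c^\infty$. By \eqref{eq:euler} and $S\xi=0$ the terms of order $n$ cancel, and
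\[
e^{-in\xi\cdot x}\cL W_n=i(H(\xi)-\tau_j(\xi))\varphi_1+\Bigl(\sum_l\partial_{\xi_l}H(\xi)\partial_l+b(x,\xi)+(Sx+c)\cdot\nabla-K\Bigr)\varphi+O(1/n)
\]
in $L^2$. As $H-\tau_j$ is invertible on $\ker\Pi_j$, we can choose $\varphi_1$ so that the component in $\ker\Pi_j$ vanishes. By \eqref{eq:group} and $\nabla\tau_j+c=0$, the remaining component is $\cM_{j,\xi}\varphi$.
\end{proof}

\subsection{The growth bound for subsonic waves}
Assume condition (a). Write
\[
\cL=i\bH+i\Omega+\mathcal C,\qquad\bH=H(D)+c\cdot D,\qquad i\Omega=Sx\cdot\nabla-K .
\]
The operator $\mathcal C=L_\infty(D)-iH(D)+\cB$ is bounded. The operator $\Omega$ is self-adjoint and commutes with $\cL_\infty$ and $\bH$. By (a), the symbol of $\bH$ is invertible for $\xi\ne0$, so $\|\nabla W\|\le C\|\bH W\|$.

\begin{proposition}\label{prop:nosing}
Let $\beta>\beta_\infty$ and $\lambda_n=\beta+i\omega_n$ with $\omega_n\in\R$. There are no unit vectors $W_n$ with $W_n\rightharpoonup0$ and $(\cL-\lambda_n)W_n\to0$.
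\end{proposition}
\begin{proof}
Suppose there are. We may assume that $\omega_n$ converges in $[-\infty,\infty]$. Lemma~\ref{lem:far} and \eqref{eq:Bloc} give, uniformly in $n$,
\begin{equation}\label{eq:farest}
\|W\|\le C\|(\cL-\lambda_n)W\|+C\|\jb{x}^{-1}W\| .
\end{equation}

\emph{Step 1: localization in angular momentum.} We show that, after passing to a subsequence of $\lambda_n$, the $W_n$ can be replaced by unit vectors in $H^1\cap\operatorname{dom}\Omega$ such that
\begin{equation}\label{eq:new}
(\cL-\lambda_n)W_n\to0,\qquad\|(\bH-E_n)W_n\|=o(|E_n|)
\end{equation}
for some real $E_n$ with $|E_n|\to\infty$.

Take a real $\vartheta\in C_c^\infty(-1,1)$ with $\int\vartheta^2=1$. For $L\ge1$ and $E\in\R$ let
\[
W_{n,E}=L^{-1/2}\vartheta\bigl((\Omega-\omega_n+E)/L\bigr)W_n .
\]
Then $\int\|W_{n,E}\|^2dE=1$. The coefficients of $\cB$ lie in $\cS$, so $\|[e^{it\Omega},\cB]\|\le C|t|$. Writing $\vartheta$ as a Fourier integral and using Plancherel's theorem in $E$, we find
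\begin{equation}\label{eq:ims}
\limsup_{n\to\infty}\int\|(\cL-\lambda_n)W_{n,E}\|^2\,dE\le CL^{-2}.
\end{equation}
Moreover, the integrand is uniformly bounded, and
\begin{equation}\label{eq:HE}
\|(\bH-E)W_{n,E}\|\le\|(\cL-\lambda_n)W_{n,E}\|+(L+C)\|W_{n,E}\| .
\end{equation}
For fixed $L$ and $E$, the sequence $W_{n,E}$ is therefore bounded in $H^1$. It tends weakly to zero, because the self-adjoint cutoffs converge strongly as $n\to\infty$. By Rellich's theorem, $\jb{x}^{-1}W_{n,E}\to0$. Now \eqref{eq:farest}, \eqref{eq:ims} and dominated convergence give
\[
\limsup_{n\to\infty}\int_{|E|\le L^2}\|W_{n,E}\|^2dE\le CL^{-2}.
\]
So for large $L$ and all sufficiently large $n$, the region $|E|>L^2$ carries at least half of the mass. By \eqref{eq:ims} it contains some $E$ with $W_{n,E}\ne0$ and $\|(\cL-\lambda_n)W_{n,E}\|\le CL^{-1}\|W_{n,E}\|$. We normalize these vectors and let $L\to\infty$. In view of \eqref{eq:HE}, this proves \eqref{eq:new}.

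\emph{Step 2: a variable that moves with unit speed.} Let $\mathcal D=x\cdot D-id/2$, so that $e^{i\theta\mathcal D}W=e^{d\theta/2}W(e^\theta\,\cdot)$. These dilations commute with $\Omega$, and $e^{-i\theta\mathcal D}\bH e^{i\theta\mathcal D}=e^\theta\bH$. Furthermore, $e^{-i\theta\mathcal D}\mathcal Ce^{i\theta\mathcal D}\to\mathcal C$ in norm as $\theta\to0$. This holds because $\xi\cdot\nabla_\xi(L_\infty-iH)$ is bounded and the symbol of $\cB$ decreases rapidly in $x$.

Put $Y_n=\mathcal D/E_n$. For fixed $\sigma\in\R$, \eqref{eq:new} yields
\[
e^{-i\sigma Y_n}(\cL-\lambda_n-i\sigma)e^{i\sigma Y_n}W_n=i\bigl((e^{\sigma/E_n}-1)\bH-\sigma\bigr)W_n+o(1)\to0 .
\]
Hence $e^{t(\cL-\lambda_n)}e^{i\sigma Y_n}W_n-e^{i\sigma(Y_n+t)}W_n\to0$. Let $\chi\in C_c^\infty(\R)$ and $\chi_t=\chi(\cdot+t)$. Integration against the Fourier transform of $\chi$ gives
\begin{equation}\label{eq:transport}
e^{t(\cL-\lambda_n)}\chi(Y_n)W_n-\chi_t(Y_n)W_n\to0 .
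\end{equation}
Along a subsequence, the spectral measures of $Y_n$ in the states $W_n$ converge vaguely to a measure of mass at most one. Denote the $L^2$-norm for this measure by $\|\cdot\|_*$. Then $\|\chi(Y_n)W_n\|\to\|\chi\|_*$ for all $\chi\in C_0(\R)$, and \eqref{eq:transport} implies
\begin{equation}\label{eq:prop}
\|\chi_t\|_*\le Ce^{C|t|}\|\chi\|_* .
\end{equation}

\emph{Step 3: large values of $Y_n$ lie in the far field.} For $\chi\in C_c^\infty(\R)$ and for $\chi\equiv1$ we claim that
\begin{equation}\label{eq:loc}
\limsup_{n\to\infty}\|\jb{x}^{-1}\chi(Y_n)W_n\|\le C\|\chi(y)/(y+i)\|_*,
\end{equation}
with $C$ independent of $\chi$. Let $\rho_n=\rho(D/E_n)$, where $\rho\in C_c^\infty(\R^d)$ equals $1$ on a large ball. By ellipticity, $\|(1-\rho_n)W\|\le C|E_n|^{-1}\|(\bH-E_n)W\|$. Thus $(1-\rho_n)e^{i\sigma Y_n}W_n\to0$ for each $\sigma$, and so $(1-\rho_n)\chi(Y_n)W_n\to0$. The operators $\jb{x}^{-1}\rho_n(Y_n+i)$ are uniformly bounded, since $\jb{x}^{-1}Y_n\rho_n$ and $[Y_n,\rho_n]$ are. Applying them to $(Y_n+i)^{-1}\chi(Y_n)W_n$ proves \eqref{eq:loc}.

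\emph{Step 4: the limit measure vanishes.} Choose $T>0$ with $e^{-\beta T}\|e^{T\cL_\infty}\|\le1/4$. Let $\chi\in C_c^\infty$ be supported in $[R+T,\infty)$. Duhamel's formula for $\cL=\cL_\infty+\cB$, together with \eqref{eq:Bloc} and \eqref{eq:transport}--\eqref{eq:loc}, gives
\[
\|\chi_T\|_*\le\tfrac14\|\chi\|_*+\frac{C_T}{R}\int_0^T\|\chi_t\|_*\,dt\le\tfrac12\|\chi\|_*
\]
if $R$ is large. Apply this to the translates $\chi_{-T},\chi_{-2T},\dots$, whose supports lie further to the right. We obtain $\|\chi\|_*\le2^{-k}\|\chi_{-kT}\|_*\le2^{-k}\sup|\chi|$ for all $k$. So the measure vanishes on a half-line, and by \eqref{eq:prop} it vanishes everywhere. Now \eqref{eq:loc} with $\chi\equiv1$ gives $\jb{x}^{-1}W_n\to0$, which contradicts \eqref{eq:farest}.
\end{proof}

Taking $\lambda_n$ constant, we see that $\cL-\lambda$ has closed range and finite-dimensional kernel for $\Re\lambda>\beta_\infty$. It is invertible for large $\Re\lambda$. By constancy of the index and the analytic Fredholm theorem, this half-plane contains only point spectrum.

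Unit vectors with $(\cL-\lambda_n)W_n\to0$ and $|\lambda_n|\to\infty$ tend weakly to zero, as one sees by testing with $\operatorname{dom}\cL^*$. Hence, for $\beta>\beta_\infty$, Proposition~\ref{prop:nosing} shows that the resolvent exists and is uniformly bounded in $\Re\lambda\ge\beta$ outside a compact set. We split off the finitely many eigenvalues in this half-plane and apply (F2) on the complementary invariant subspace. This gives $\omega_\ess(\cL)\le\beta$, and \eqref{eq:goal} is proved in case (a).

\subsection{The growth bound for constant multiplicities}\label{sec:caseb}
Assume condition (b). The operator $\mathcal U(t)=a(e^{t\mu_\star})e^{t\cL}$ propagates the linearized equation in the original frame. Up to order $-1$, the symbol of that equation is $iH(\xi)+b_t(x,\xi)$, where
\[
b_t(x,\xi)=e^{tK}b\bigl(e^{-tS}(x-tc),e^{-tS}\xi\bigr)e^{-tK}.
\]
Define the amplitudes $\Phi_j(t,x,\xi)$ along rays by
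\begin{equation}\label{eq:Phi}
\partial_t\Phi_j=\Pi_j(\xi)\,b_t\bigl(x-t\nabla\tau_j(\xi),\xi\bigr)\Phi_j,\qquad\Phi_j(0,x,\xi)=\Pi_j(\xi).
\end{equation}
They are continuous on the compact space $Z=(\R^d\cup\{\infty\})\times\{|\xi|=1\}$.

\begin{lemma}\label{lem:param}
For $t\ge0$, with $C$ independent of $t$,
\[
\|e^{t\cL}\|_\ess\le\|e^{t\cL_\infty}\|+\sum_j\max_Z|\Phi_j(t,\cdot)|,\qquad|\Phi_j(t,\infty,\xi)|\le C\|e^{t\cL_\infty}\| .
\]
\end{lemma}
\begin{proof}
Put $\alpha_j(t,x,\xi)=\Phi_j(t,x+t\nabla\tau_j(\xi),\xi)$. Then $\alpha_j=\Pi_j\alpha_j$. By \eqref{eq:group} and \eqref{eq:Phi}, the symbol
\[
r_j=\partial_t\alpha_j-\sum_l\partial_{\xi_l}H\,\partial_{x_l}\alpha_j-b_t\alpha_j
\]
satisfies $\Pi_jr_j=0$. Hence $\alpha_j'=-i\sum_{k\ne j}(\tau_k-\tau_j)^{-1}\Pi_kr_j$ has order $-1$ and solves $i(H-\tau_j)\alpha_j'=r_j$. Cut off all symbols near $\xi=0$. By the composition formula, the operator
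\[
\sum_j(\alpha_j+\alpha_j')(t,x,D)\,e^{it\tau_j(D)}
\]
satisfies the equation and the initial condition of $\mathcal U(t)$ up to errors that are bounded from $H^{-1}$ to $L^2$, locally uniformly in $t$. Duhamel's formula gives
\begin{equation}\label{eq:param}
\Bigl\|\mathcal U(t)W-\sum_j\alpha_j(t,x,D)e^{it\tau_j(D)}W\Bigr\|\le C_t\|W\|_{H^{-1}} .
\end{equation}
Let $P_R$ be the projection onto frequencies $|\xi|\le R$. From \eqref{eq:param} and G\aa rding's inequality we obtain
\[
\limsup_{R\to\infty}\|e^{t\cL}(1-P_R)\|\le\sum_j\max_Z|\Phi_j(t,\cdot)| .
\]
Since $\cB P_R$ is compact, so is
\[
(e^{t\cL}-e^{t\cL_\infty})P_R=\int_0^te^{(t-t')\cL}\cB P_Re^{t'\cL_\infty}dt' .
\]
This proves the first inequality. The same construction with $\cB=0$ gives, for $|\xi|=1$ and $n\to\infty$,
\[
e^{tL_\infty(n\xi)}\Pi_j(\xi)=e^{int\tau_j(\xi)}\Phi_j(t,\infty,\xi)+O(1/n),
\]
which proves the second.
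\end{proof}

It remains to show, for each $j$, that
\[
\gamma_j:=\limsup_{n\to\infty}n^{-1}\max_Z\Lambda_n\le\max(\beta_\infty,\beta_\son),\qquad\text{where }\Lambda_t=\log|\Phi_j(t,\cdot)| .
\]
We use an averaging argument from subadditive ergodic theory (cf.\ \cite{Sc}). The functions $\Lambda_t$ are continuous, and $|\Lambda_t|\le C(1+t)$. By \eqref{eq:equiv},
\[
\phi_t(x,\xi)=\bigl(e^{-tS}(x-t(\nabla\tau_j(\xi)+c)),\,e^{-tS}\xi\bigr)
\]
is a continuous flow on $Z$, and $\Phi_j(t+t',z)=e^{tK}\Phi_j(t',\phi_tz)e^{-tK}\Phi_j(t,z)$. Thus $\Lambda_{t+t'}\le\Lambda_t+\Lambda_{t'}\circ\phi_t$. Let $T\ge1$ be an integer. Divide $[0,n]$ into blocks of length $T$, starting at each of $0,\dots,T-1$, and add the resulting inequalities. This gives
\[
T\Lambda_n(z)\le\sum_{k=0}^{n-1}\Lambda_T(\phi_kz)+C_T .
\]
Let $z_n$ maximize $\Lambda_n$. Along a subsequence that realizes $\gamma_j$, the averages $n^{-1}\sum_{k<n}\delta_{\phi_kz_n}$ converge to a $\phi_1$-invariant probability measure $\varpi$. Then $\gamma_j\le\int T^{-1}\Lambda_T\,d\varpi$ for all $T$, and Fatou's lemma gives
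\begin{equation}\label{eq:fatou}
\gamma_j\le\int\limsup_{T\to\infty}T^{-1}\Lambda_T\,d\varpi .
\end{equation}
If $(j,\xi)$ is not sonic, the orbit of $(x,\xi)$ tends to $x=\infty$. By Poincar\'e recurrence, for $\varpi$-almost every $(x,\xi)$ we therefore have $x=\infty$ or $(j,\xi)$ is sonic. In the first case the integrand in \eqref{eq:fatou} is at most $\beta_\infty$, by Lemmas~\ref{lem:param} and~\ref{lem:far}. In the second case the method of characteristics gives
\[
(e^{t\cM_{j,\xi}}\varphi)(e^{-tS}x)=e^{-tK}\Phi_j(t,x,\xi)\varphi(x).
\]
Hence $|\Phi_j(t,x,\xi)|\le C\|e^{t\cM_{j,\xi}}\|$, and the integrand is at most $\beta_\son$ by Lemma~\ref{lem:per}. This proves \eqref{eq:goal} in case (b), and with it Theorem~\ref{thm:lin}. \qed

\subsection{Nonlinear stability}
We prove Theorem~\ref{thm:stab}. Norms are now those of $X$, and $P_\cT$ is the orthogonal projection onto $\cT$.

\emph{(i)$\Rightarrow$(ii).} Theorem~\ref{thm:lin} gives $\omega_\ess(\cL)\le-\delta$. Apply (F1) with $\beta=-\eta$. The range of the Riesz projection lies in $\cT+i\cT$.

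\emph{(ii)$\Rightarrow$(i).} Since $P_\cT$ has finite rank, $\omega_\ess(\cL)\le-\delta$. By (F1) there is only point spectrum in $\Re\lambda>-\delta$. The induced group on $X/\cT$ has growth bound at most $-\delta$. So generalized eigenvectors with $\Re\lambda>-\delta$ vanish in the complexified quotient.

\emph{(iii)$\Rightarrow$(ii).} For $U_0=V_\star+\varepsilon W$ write $g_\infty=e^{\varepsilon\nu_\varepsilon}$, where $\nu_\varepsilon$ stays bounded as $\varepsilon\to0$. For fixed $t$,
\[
a(e^{-t\mu_\star})\bigl(U(t)-a(g_\infty)U_\star(t)\bigr)=\varepsilon\bigl(e^{t\cL}W-\fa(\Ad(e^{-t\mu_\star})\nu_\varepsilon)V_\star\bigr)+o(\varepsilon).
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$.

\emph{(ii)$\Rightarrow$(iii).} We correct the phase at discrete times; compare \cite{vW}. Using (ii) with a rate between $\eta$ and $\delta$, fix $T>0$ with $\|(1-P_\cT)e^{T\cL}\|\le\frac12e^{-\eta T}$. For small $W$ define $\nu\in\fm$ and $W^+\in X$ by
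\[
\fa(\nu)V_\star=P_\cT e^{T\cL}W,\qquad\Psi_T(V_\star+W)=a(e^{T\mu_\star}e^\nu)(V_\star+W^+).
\]
Then $|\nu|\le C\|W\|$. The action is isometric and is smooth at $V_\star$. Hence, for small $W$,
\[
\|W^+\|=\|a(e^{-T\mu_\star})\Psi_T(V_\star+W)-a(e^\nu)V_\star\|\le\|(1-P_\cT)e^{T\cL}W\|+C\|W\|^2\le e^{-\eta T}\|W\| .
\]
We iterate, starting from $W_0=U_0-V_\star$ and $g_0=1$. By equivariance the solution exists for all $t\geq0$, and
\[
U(kT)=a(g_k)(V_\star+W_k),\quad g_{k+1}=g_ke^{T\mu_\star}e^{\nu_k},\quad\|W_{k+1}\|\le e^{-\eta T}\|W_k\|,\quad|\nu_k|\le C\|W_k\| .
\]
For $l>k$, with factors ordered from left to right,
\[
g_le^{-(l-k)T\mu_\star}=g_k\prod_{n=k}^{l-1}\exp\bigl(\Ad(e^{(n+1-k)T\mu_\star})\nu_n\bigr).
\]
By \eqref{eq:Ad} the product converges as $l\to\infty$ to some $h_k\in G$ with $|h_k-1|\le C\|W_k\|$. So $g_\infty=\lim g_le^{-lT\mu_\star}=h_0$ satisfies $g_\infty e^{kT\mu_\star}=g_kh_k$. Consequently
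\[
\|U(kT)-a(g_\infty)U_\star(kT)\|=\|V_\star+W_k-a(h_k)V_\star\|\le Ce^{-\eta kT}\|W_0\| .
\]
For intermediate times use equivariance and the Lipschitz continuity of $\Psi_t$ near $V_\star$ for $0\le t\le T$. \qed

\subsection{The freezing method}
We prove Theorem~\ref{thm:freeze}. Let $\hat v_k=\fa(\nu_k)\hat v$ for a basis $(\nu_k)$ of $\fm$. By Assumption~\ref{ass:temp}, condition \eqref{eq:phase} reads
\[
\psi(V):=\bigl(\langle V_1-v_\star,\hat v_k\rangle_{L^2}\bigr)_k=0 .
\]

\begin{lemma}\label{lem:slice}
If $r$ is small, $\|V-V_\star\|<r$ and $\psi(V)=0$, then $\|V-V_\star\|\le C\inf_{g\in G}\|V-a(g)V_\star\|$.
\end{lemma}
\begin{proof}
Suppose that $a(g_n)V_\star\to V_\star$. Then $g_n$ is bounded, because translates of $V_\star\ne0$ that go to infinity tend weakly to zero. Along a subsequence, $g_n$ converges to some $h$ that fixes $V_\star$. We can write $g_nh^{-1}=e^{\nu}e^{\nu'}$ with small $\nu\in\fm$ and $\nu'\in\mathfrak h$, and then $a(g_n)V_\star=a(e^\nu)V_\star$. Hence every point of the orbit close to $V_\star$ has the form $a(e^\nu)V_\star$ with small $\nu\in\fm$.

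In the infimum only points within distance $2r$ of $V_\star$ matter. For these, the nondegeneracy in Assumption~\ref{ass:temp} gives
\[
|\nu|\le C|\psi(a(e^\nu)V_\star)-\psi(V)|\le C\|V-a(e^\nu)V_\star\| .
\]
Since $\|a(e^\nu)V_\star-V_\star\|\le C|\nu|$, the claim follows.
\end{proof}

Along \eqref{eq:frozen}, the equation $\frac{d}{dt}\psi(V)=0$ is equivalent to
\[
\langle V_2,\hat v_k\rangle_{L^2}+\langle V_1,\fa(\mu)\hat v_k\rangle_{L^2}=0\quad\text{for all }k .
\]
For small $r$ and $\|V-V_\star\|<r$, this linear system has a unique solution $\mu=\hat\mu(V)\in\fm$, and $\hat\mu(V_\star)=\bar\mu_\star$. The map $\hat\mu$ is a smooth function of finitely many pairings $\langle V,\varphi\rangle_{L^2}$ with $\varphi\in\cS$.

Let $U$ be the solution from Theorem~\ref{thm:stab}(iii). As long as $\|V-V_\star\|<r$, system \eqref{eq:pdae} is equivalent to $V=a(g)^{-1}U$ and the ordinary differential equation
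\[
g_t=g\,\hat\mu\bigl(a(g)^{-1}U(t)\bigr),\qquad g(0)=1 .
\]
Since $\langle a(g)^{-1}U(t),\varphi\rangle_{L^2}=\langle U(t),a(g)\varphi\rangle_{L^2}$, its right-hand side is $C^1$ in $(t,g)$. There is thus a unique maximal solution, and $\psi(V)=0$ along it. Lemma~\ref{lem:slice} and Theorem~\ref{thm:stab} give
\[
\|V(t)-V_\star\|+|\mu(t)-\bar\mu_\star|\le Ce^{-\eta t}\|U_0-V_\star\| .
\]
For small $\rho$ this is less than $r/2$, so the solution exists for all $t\ge0$. Finally, by \eqref{eq:frozen}, each $\frac d{dt}\langle V,\varphi\rangle_{L^2}$ is a locally Lipschitz function of $(V,\mu)\in X\times\fm$ that vanishes at $(V_\star,\bar\mu_\star)$. This gives the estimate for $\mu_t$. \qed

\subsection{The counterexample}
We prove Theorem~\ref{thm:counter} with $\delta=\min(\delta_0,1/2)$ and $\Gamma=\gamma+3$. We normalize the Fourier transform by $\varphi(x)=\int\hat\varphi(\xi)e^{ix\cdot\xi}d\xi$. If $e^{\kappa|\xi_1|}\hat\varphi\in L^1$, let $\varphi^\kappa=\varphi(\cdot+i\kappa e_1)$; its transform is $e^{-\kappa\xi_1}\hat\varphi$. Such functions form an algebra, and $\varphi\mapsto\varphi^\kappa$ is multiplicative. On the pulse, the coefficient in \eqref{eq:w} is $2\Theta(x-te_d)$, where
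\[
\Theta=\Gamma\Bigl(\frac{Q-i\kappa\partial_1Q}{Q(0)}\Bigr)^k\in\cS,\qquad\Theta(0)=\Gamma .
\]

\begin{lemma}\label{lem:theta}
One can choose $\kappa$ and $k$ so that $e^{\kappa|\xi_1|}\hat\Theta\in L^1$ and $\|\Theta^\kappa\|_\infty<1/8$.
\end{lemma}
\begin{proof}
Let $c_n=\|\xi_1^n\hat Q\|_{L^1}/n!$. From $Q=(1-\Delta)^{-1}Q^3$ and Leibniz' rule we get
\[
(n+1)c_{n+1}\le\sum_{n_1+n_2+n_3=n}c_{n_1}c_{n_2}c_{n_3}.
\]
So the $c_n$ are dominated by the Taylor coefficients of the solution of $z'=z^3$, $z(0)=c_0$. Hence $e^{\sigma|\xi_1|}\hat Q\in L^1$ for some $\sigma>0$. The transform of $(Q-i\kappa\partial_1Q)^\kappa$ is $(1+\kappa\xi_1)e^{-\kappa\xi_1}\hat Q$. Therefore, uniformly in $x$ as $\kappa\to0$,
\[
(Q-i\kappa\partial_1Q)^\kappa=Q+\tfrac12\kappa^2\partial_1^2Q+O(\kappa^3).
\]
The function $Q$ attains its maximum only at $0$, and $\partial_1^2Q(0)=(Q(0)-Q(0)^3)/d<0$. For small $\kappa$ the supremum of the modulus of the right-hand side is thus strictly less than $Q(0)$. Fix such a $\kappa$ and take $k$ large.
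\end{proof}

\emph{Proof of (i).} Since $w=0$ on the pulse, the linearization is block diagonal. The $y$-block was treated in Example~\ref{ex:spec}. The $w$-block is complex linear, and the spectrum of its real form consists of its spectrum and the complex conjugate set. So it suffices to show that this block has no spectrum in $\Re\lambda\ge-1/2$.

In the variables $(w,z)$ with $z=w_t+w$, the block is
\[
\cL_0+\begin{pmatrix}0&0\\0&2\Theta\,n_+n_-^\top\end{pmatrix},\qquad
\cL_0=\partial_d-1+\begin{pmatrix}0&I\\-1-A_1(D)&0\end{pmatrix}.
\]
The operator $\cL_0+1$ is skew-adjoint in an equivalent norm, so $\lambda-\cL_0$ is invertible. For bounded operators, $1-T_1T_2$ is invertible if and only if $1-T_2T_1$ is. It therefore suffices to invert the scalar operator $1-2\Theta\,r_\lambda(D)$ on $H^s(\R^d,\C)$, where
\[
r_\lambda(\xi)=n_-^\top\zeta\bigl(\zeta^2+1+A_1(\xi)\bigr)^{-1}n_+,\qquad\zeta=\lambda+1-i\xi_d .
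\]
Since $A_1$ is symmetric and $|\zeta/(\zeta^2+\omega^2)|\le1/\Re\zeta$ for real $\omega$, we have $|r_\lambda|\le4$.

The main point is a cancellation: for each fixed $\lambda$,
\begin{equation}\label{eq:cancel}
r_\lambda(\xi)=O(1/|\xi|)\qquad\text{as }|\xi|\to\infty .
\end{equation}
To see this, put $\pi_1=\zeta^2+1+|\xi|^2$, $\pi_3=\pi_1+3|\xi|^2$ and $\pi_2=\pi_1-\xi_1^4/\pi_3$. Then
\[
r_\lambda=\zeta\Bigl(\frac1{\pi_1}-\frac1{\pi_2}\Bigr)=-\frac{\zeta\,\xi_1^4}{\pi_1\pi_2\pi_3}.
\]
With $\xi'=(\xi_1,\dots,\xi_{d-1})$ we have $\pi_3=|\xi'|^2+3|\xi|^2+O(|\xi|)$ and
\begin{align*}
\pi_1&=|\xi'|^2-2i(\lambda+1)\xi_d+O(1),\\
\pi_2&=\Bigl(|\xi'|^2-\frac{\xi_1^4}{|\xi'|^2+3|\xi|^2}\Bigr)-2i(\lambda+1)\xi_d+O\bigl(1+|\xi'|^2/|\xi|\bigr).
\end{align*}
The bracket is real and at least $\frac34|\xi'|^2$. The numbers $1$ and $i(\lambda+1)$ are linearly independent over $\R$. Hence $|\pi_1|$ and $|\pi_2|$ are at least $C^{-1}(|\xi'|^2+|\xi_d|)$ for large $|\xi|$, and \eqref{eq:cancel} follows.

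By \eqref{eq:cancel}, the operator $\Theta r_\lambda(D)$ is compact on $H^s$, so only injectivity remains to be shown. Let $\varphi=2\Theta r_\lambda(D)\varphi$. The bounded weights $\omega_n(\xi)=\min(e^{-\kappa\xi_1},n)$ satisfy $\omega_n(\xi)\le e^{\kappa|\xi_1-\tilde\xi_1|}\omega_n(\tilde\xi)$. Young's inequality and \eqref{eq:cancel} give
\[
\|\omega_n\hat\varphi\|_{L^2}\le C\|r_\lambda\omega_n\hat\varphi\|_{L^2}\le\tfrac12\|\omega_n\hat\varphi\|_{L^2}+C\|\hat\varphi\|_{L^2},
\]
with $C$ independent of $n$. Hence $\tilde\varphi=e^{-\kappa D_1}\varphi$ lies in $L^2$, and it satisfies $\tilde\varphi=2\Theta^\kappa r_\lambda(D)\tilde\varphi$. By Lemma~\ref{lem:theta} and $|r_\lambda|\le4$, the operator on the right has norm less than one. So $\varphi=0$, and (i) is proved.

\emph{Proof of (ii).} We leave $y=y_\star(x-te_d)$ unperturbed. Then \eqref{eq:w} is linear, and $\tilde w=e^tw$ solves
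\[
P\tilde w:=\tilde w_{tt}+\tilde w+A_1(D)\tilde w-2\Theta(x-te_d)N\tilde w_t=0 .
\]
We construct wave packets that stay near the center of the pulse for a long time $T\ge1$. Fix $0<r\le1$ such that $\Re\Theta\ge\Gamma-1$ for $|x|\le2r$. Put $\theta=r/T$ and $\xi=e_1\sin\theta+e_d\cos\theta$, so that $|\xi-e_d|\le r/T$. For $\omega>0$ and an amplitude $\alpha=(\alpha^1,\alpha^2,\alpha^3)^\top$,
\[
P\bigl(e^{i\omega(\xi\cdot x-t)}\alpha\bigr)=e^{i\omega(\xi\cdot x-t)}(\omega^2P_0+\omega P_1+P)\alpha,
\]
where
\[
P_0=\begin{pmatrix}0&0&0\\0&0&\sin^2\theta\\0&\sin^2\theta&3\end{pmatrix},\qquad
P_1=-2i\partial_t-i\sum_l\partial_{\xi_l}A_1(\xi)\partial_l+2i\Theta(x-te_d)N .
\]
The lower right $2\times2$ block of $P_0$ has an inverse of size $O(T^4)$. The first row of $P_1$ is
\[
(P_1\alpha)^1=-2i\bigl[(\partial_t+\xi\cdot\nabla)\alpha^1-\Theta(x-te_d)(\alpha^1-\alpha^2)\bigr].
\]
Define
\[
h(t,x)=\int_0^t\Theta\bigl(x-t\xi+t'(\xi-e_d)\bigr)\,dt' .
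\]
Then $(\partial_t+\xi\cdot\nabla)h=\Theta(x-te_d)$, and $\Re h\ge(\Gamma-1)t$ in the tube $0\le t\le T$, $|x-t\xi|\le r$.

Call an amplitude \emph{tame} if it has the form $e^h\tilde\alpha$, where $\tilde\alpha$ is supported in this tube and each of its derivatives is bounded there by $CT^C$. The constant may depend on the derivative but not on $T$. Tameness is preserved by differentiation, by multiplication with $\Theta(x-te_d)$ or with constant matrices of size $O(T^4)$, and by inversion of $\partial_t+\xi\cdot\nabla-\Theta(x-te_d)$ with zero initial data.

Let $\chi\in C_c^\infty(\{|x|<r\})$ equal $1$ for $|x|\le r/2$. Put $\alpha_0=e^h\chi(x-t\xi)(1,0,0)^\top$ and $\alpha_{-1}=\alpha_{-2}=0$. We solve
\[
P_0\alpha_j+P_1\alpha_{j-1}+P\alpha_{j-2}=0,\qquad j=0,1,2,\dots
\]
Equation $0$ and the first row of equation $1$ hold by the choice of $\alpha_0$. For $j\ge1$, the last two rows of equation $j$ determine $\alpha_j^2$ and $\alpha_j^3$. The first row of equation $j+1$ is then a transport equation for $\alpha_j^1$, which we solve with zero initial data. By induction all $\alpha_j$ are tame.

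Fix $l\in\mathbb N$. Put $\omega=e^{T/(2l+2)}$, and choose an integer $n$ with $(n-1)/(2l+2)>5\|\Theta\|_\infty$. The function
\[
\tilde w_{\mathrm{app}}=e^{i\omega(\xi\cdot x-t)}\sum_{j=0}^n\omega^{-j}\alpha_j
\]
satisfies $\|P\tilde w_{\mathrm{app}}(t)\|_{L^2}\le CT^Ce^{\|\Theta\|_\infty T}\omega^{1-n}$ for $0\le t\le T$. Let $\tilde w$ be the exact solution with the same Cauchy data. The energy norm for $P$ grows at most at the rate $\|2\Theta N\|_\infty=4\|\Theta\|_\infty$. Hence
\[
\|\tilde w(T)-\tilde w_{\mathrm{app}}(T)\|_{L^2}\le CT^Ce^{5\|\Theta\|_\infty T}\omega^{1-n}\to0\qquad(T\to\infty).
\]
Since $T^C/\omega\to0$, we have $|\tilde w_{\mathrm{app}}(T,x)|\ge\frac12e^{(\Gamma-1)T}$ for $|x-T\xi|\le r/2$ and large $T$. Recall that $\Gamma=\gamma+3$. The solution $w=e^{-t}\tilde w$ of \eqref{eq:w} therefore satisfies, for large $T$,
\[
e^{-\gamma T}\|w(T)\|_{L^2}\ge C^{-1}e^{T},\qquad\|(w,w_t)(0)\|_{C^l}\le CT^C\omega^{l+1}=CT^Ce^{T/2}.
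\]
Its data are supported in the closed unit ball.

As $l$ was arbitrary, the linear maps $(w,w_t)(0)\mapsto e^{-\gamma t}w(t)\in L^2$, $t\ge0$, are not equicontinuous on the Fr\'echet space of smooth data supported in this ball. By the Banach--Steinhaus theorem, some such data give a solution with $\sup_{t\ge0}e^{-\gamma t}\|w(t)\|_{L^2}=\infty$. For every $\varepsilon$, the pair $(y_\star(x-te_d),\varepsilon w)$ solves the full nonlinear system. This proves (ii). \qed

\begin{thebibliography}{99}
\bibitem{BL} W.-J. Beyn and J. Lorenz. Nonlinear stability of rotating patterns. \emph{Dyn. Partial Differ. Equ.}, 5:349--400, 2008.
\bibitem{BO} W.-J. Beyn and D. Otten. Computation and stability of waves in equivariant evolution equations. arXiv:1810.12168, 2018.
\bibitem{BOR1} W.-J. Beyn, D. Otten, and J. Rottmann-Matthes. Computation and stability of traveling waves in second order evolution equations. arXiv:1606.08844, 2016.
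\bibitem{BOR2} W.-J. Beyn, D. Otten, and J. Rottmann-Matthes. Freezing traveling and rotating waves in second order evolution equations. arXiv:1611.09402, 2016.
\bibitem{BT} W.-J. Beyn and V. Th\"ummler. Freezing solutions of equivariant evolution equations. \emph{SIAM J. Appl. Dyn. Syst.}, 3:85--116, 2004.
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai. Spectra of linearized operators for NLS solitary waves. \emph{SIAM J. Math. Anal.}, 39:1070--1111, 2007.
\bibitem{CL} C. Chicone and Y. Latushkin. \emph{Evolution Semigroups in Dynamical Systems and Differential Equations}. American Mathematical Society, 1999.
\bibitem{Ch} T. Christiansen. Schr\"odinger operators with complex-valued potentials and no resonances. \emph{Duke Math. J.}, 133:313--323, 2006.
\bibitem{EN} K.-J. Engel and R. Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.
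\bibitem{FR} G. Faye and L. M. Rodrigues. Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws. arXiv:2207.12686, 2022.
\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.
\bibitem{Kl} G. Klein. Best exponential decay rate of energy for the vectorial damped wave equation. arXiv:1707.07893, 2017.
\bibitem{KT} H. Koch and D. Tataru. On the spectrum of hyperbolic semigroups. \emph{Comm. Partial Differential Equations}, 20:901--937, 1995.
\bibitem{Kw} M. K. Kwong. Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. \emph{Arch. Rational Mech. Anal.}, 105:243--266, 1989.
\bibitem{La} P. D. Lax. Asymptotic solutions of oscillatory initial value problems. \emph{Duke Math. J.}, 24:627--646, 1957.
\bibitem{Le} G. Lebeau. \'Equation des ondes amorties. In \emph{Algebraic and Geometric Methods in Mathematical Physics}, pages 73--109. Kluwer, 1996.
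\bibitem{Mo} E. Mourre. Absence of singular continuous spectrum for certain self-adjoint operators. \emph{Comm. Math. Phys.}, 78:391--408, 1981.
\bibitem{Re} M. Renardy. On the linear stability of hyperbolic PDEs and viscoelastic flows. \emph{Z. Angew. Math. Phys.}, 45:854--865, 1994.
\bibitem{RM} J. Rottmann-Matthes. Stability and freezing of nonlinear waves in first order hyperbolic PDEs. \emph{J. Dynam. Differential Equations}, 24:341--367, 2012.
\bibitem{RKML} C. W. Rowley, I. G. Kevrekidis, J. E. Marsden, and K. Lust. Reduction and reconstruction for self-similar dynamical systems. \emph{Nonlinearity}, 16:1257--1275, 2003.
\bibitem{SSW} B. Sandstede, A. Scheel, and C. Wulff. Dynamics of spiral waves on unbounded domains using center-manifold reductions. \emph{J. Differential Equations}, 141:122--149, 1997.
\bibitem{Sc} S. J. Schreiber. On growth rates of subadditive functions for semiflows. \emph{J. Differential Equations}, 148:334--350, 1998.
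\bibitem{Sh} R. Shvydkoy. The essential spectrum of advective equations. \emph{Comm. Math. Phys.}, 265:507--545, 2006.
\bibitem{vW} J. van Winden. Noncommutative orbital stability of stochastic patterns in Banach spaces. arXiv:2406.16642, 2024.
\end{thebibliography}
\end{document}
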